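# Liftability and quasi-$F$-splitting of Fano threefolds via blowups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawakami and Tanaka showed that smooth Fano threefolds of Picard number or index at least two are quasi-$F$-split in every positive characteristic, and deduced liftability and vanishing theorems. We give a shorter proof of these results. Liftability is established first, and an induction on blowups replaces the separate treatment of the imprimitive families.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. In [KT2], Kawakami and Tanaka study the smooth Fano threefolds $X$ over $k$ such that

$$(\dagger)\qquad \operatorname{Pic}X\neq \mathbb ZK_X,\quad\text{or}\quad -K_X\text{ is not very ample.}$$

The remaining ones are the subject of [KT1]. This note reproves the following four theorems for every $X$ satisfying $(\dagger)$, which is the full range of [KT2].

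**Theorem A.** *There is a smooth projective $W(k)$-scheme with special fibre $X$.*

**Theorem B.** *$X$ satisfies Akizuki–Nakano vanishing: $H^j(X,\Omega^i_X(-A))=0$ whenever $A$ is an ample Cartier divisor and $i+j<3$.*

**Theorem C.** *The Hodge to de Rham spectral sequence of $X$ degenerates at $E_1$, and the groups $H^n_{\rm cris}(X/W(k))$ have no torsion.*

**Theorem D.** *The geometric generic fibre of any lift of $X$ to $W(k)$ has the same Hodge numbers as $X$.*

### 1.1. Quasi-$F$-splitting

Most of [KT2] is devoted to the next theorem, which we also reprove. It concerns the weakening of $F$-splitting due to Yobuko [Yob].

**Theorem E.** *A smooth Fano threefold $X$ over $k$ with $\rho(X)>1$ or $r_X>1$ is quasi-$F$-split.*

The original proof runs through the Mori–Mukai list and chooses one of three methods for each family. It involves generic members over imperfect fields, $F$-splitting of weak del Pezzo surfaces, and the Langer surface. The case of index two is taken from [KT3]. Liftability and vanishing are then obtained from a theorem of Petrov [Pet].

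We need none of these ingredients. Like [KT2], we do use the classification of Fano threefolds in positive characteristic. The part we need is Theorem 2.6.

**Remark 1.1.** The logarithmic vanishing theorem [KT2, Theorem F] is a direct consequence of Theorem E and [KTTWYY, Corollary 7.6]. We do not reprove the further result [KT2, Theorem G] on $F$-splitting for $p>5$.

### 1.2. Strategy of the proofs

We follow two properties of a smooth Fano threefold $X$.

- **(L)** $X$ lifts to $W(k)$, $\ H^0(X,\Omega_X^1)=H^3(X,\Omega^1_X)=0$, and $h^1(X,\Omega^1_X)\le\rho(X)$.
- **$(*_m)$** $H^2(X,\Omega^1_X(-mK_X))=0$.

Property (L) implies Theorems A–D. Once Theorem B is known, $(*_m)$ for $m=p,p^2,\dots$ implies quasi-$F$-splitting. The argument has three parts.

(A) *Blowups.* Suppose that $Y$ and its blowup $X$ along a smooth curve $C$ are both Fano. Then $N_{C/Y}$ is $\omega_C$ tensored with an ample bundle. Hence $C$ is unobstructed, and (L) passes from $Y$ to $X$. The same ampleness carries $(*_m)$ from $Y$ to $X$, under a numerical condition that is automatic if $C$ has genus at most one (Section 3).

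(B) *The start of the induction.* Apart from the quintic del Pezzo threefold, the threefolds that remain are complete intersections in toric varieties. The Euler and conormal sequences treat them together (Section 4).

(C) *Two exceptions.* Parts (A) and (B) give $(*_m)$ for all $m\geq2$, except for $m=2$ on $V_1$ and its blowup No. 2-1. This matters only if $p=2$, where we use a curve of genus one instead (Section 5).

**Remark 1.2.** Several ingredients come from earlier work.

1. The Cartier operator criterion is from [KTTWYY, Theorem F]. In [KT2] it is combined with embeddings into mostly toric fourfolds to treat four families. Tanaka [T5] proves $(*_m)$ for prime Fano threefolds of genus at least five by the Euler and conormal sequences, taking Akizuki–Nakano vanishing as known. Part (B) is close to these computations.
2. Proposition 2.5 is a variant of the inversion of adjunction in [KT3], with a direct proof that needs no regularity assumption.
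3. Positivity of $-K_X$ on an exceptional divisor is a standard tool of Mori and Mukai [MM]. Lifts of blowups of projective space along rational or elliptic curves appear in [T2, Remark 10.11]. Restriction to a surface with Bott vanishing, as in Proposition 4.5, is a technique of Totaro [Tot2].

The simplification comes from part (A) and from proving Theorems A and B before Theorem E.

## 2. Preliminaries

### 2.1. Notation

1. Fano threefolds are smooth and defined over $k$. We write $\rho(X)$ for the Picard number and $r_X$ for the index. Numbers such as 2-1 refer to the Mori–Mukai list.
2. A Fano threefold is *imprimitive* if it is the blowup of a Fano threefold along a smooth connected curve, and *primitive* otherwise.
3. $Q\subset\mathbb P^4$ is a smooth quadric, and $\mathrm{Fl}\subset\mathbb P^2\times\mathbb P^2$ is a smooth divisor of bidegree $(1,1)$.
4. A *split double cover* of $(Z,L)$ is a finite morphism $g\colon X\to Z$ with $g_*\mathcal O_X=\mathcal O_Z\oplus L^{-1}$. It is given in the total space of the line bundle $L$ by an equation $w^2+aw+b=0$, with $a\in H^0(L)$ and $b\in H^0(L^2)$. It may be inseparable.
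5. $F$ is the absolute Frobenius morphism. Projective bundles parametrise quotients.

### 2.2. Vanishing theorems

**Theorem 2.1.** *The following hold in every characteristic.*

1. *On a Fano threefold $X$, we have $H^i(X,\mathcal O_X)=0$ for $i>0$, and $H^1(X,-A)=0$ for $A$ ample* ([Kaw], [T1, Theorem 2.4]).
2. *A tensor product of nef vector bundles is nef, and it is ample if one of the factors is ample* [Bar].
3. *If $N$ is a nef Cartier divisor on a projective toric variety $T$, then $H^j(T,-N)=0$ for $j<\kappa(N)$* [CLS, Theorem 9.2.7].
4. *If $T$ is a smooth projective toric variety or a smooth quintic del Pezzo surface, then $H^j(T,\Omega^i_T(A))=0$ for $j>0$ and $A$ ample* ([BTLM], [Tot1, Theorem 2.1]).

The proof of (3) in [CLS] is combinatorial and works over any field.

The next proposition is the descending induction of Deligne, Illusie and Raynaud [DI], arranged so as to include $p=2$.

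**Proposition 2.2.** *A Fano threefold $X$ with property* (L) *satisfies Akizuki–Nakano vanishing.*

*Proof.* Let $A$ be ample. We first show that $H^0(X,A)\neq0$. As $H^2(X,\mathcal O_X)=0$, the line bundle $\mathcal O_X(A)$ extends to a lift of $X$. Kodaira vanishing on the generic fibre gives $\chi(X,-A)\le0$. By Riemann–Roch,
$$\chi(X,A)+\chi(X,-A)=2-\tfrac12K_X\cdot A^2>0.$$
Thus $\chi(X,A)>0$. Since $h^2(X,A)=h^1(X,K_X-A)=0$, we get $H^0(X,A)\ne0$.

By Serre duality, $H^0(X,\Omega^2_X)\simeq H^3(X,\Omega^1_X)^\vee=0$. Therefore $H^0(X,\Omega_X^2(-A))=0$, which settles the case $i=2$.

The full assertion holds for $p^eA$ with $e\gg0$, by Serre vanishing and duality. So we may assume that it holds for $pA$. The complex $\mathcal K:=F_*\Omega^\bullet_X\otimes\mathcal O_X(-A)$ has terms $F_*(\Omega^i_X(-pA))$, and hence $\mathbb H^n(\mathcal K)=0$ for $n\le2$. For such $n$ we also have $\mathbb H^{n-1}(\tau_{\ge2}\mathcal K)=0$, so $\mathbb H^n(\tau_{\le1}\mathcal K)=0$. Since $X$ lifts to $W_2(k)$, [DI, Théorème 2.1] gives, for every $p$,
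$$\tau_{\le1}\mathcal K\simeq\mathcal O_X(-A)\oplus\Omega^1_X(-A)[-1].$$
This settles the cases $i=0,1$. ∎

### 2.3. Quasi-$F$-splitting criteria

For a smooth variety $X$, put $\mathcal Q_n:=F_*W_n\mathcal O_X/p$. This is an $\mathcal O_X$-module by the rule $a\cdot w=[a^p]w$. The variety $X$ is *quasi-$F$-split* if, for some $n$, the map $\mathcal O_X\to\mathcal Q_n$, $a\mapsto[a^p]$, splits as a map of $\mathcal O_X$-modules.

The iterated Cartier operators define vector bundles $B_n\Omega^i_X\subset Z_n\Omega^i_X\subset F^n_*\Omega^i_X$, with $Z_0\Omega^i_X=\Omega^i_X$. They fit into the following exact sequences ([Ill], [Yob], [KTTWYY]):
$$0\to\mathcal O_X\to\mathcal Q_n\to B_n\Omega^1_X\to0,\tag{2.a}$$
$$0\to B_n\Omega^i_X\to Z_n\Omega^i_X\to\Omega^i_X\to0,\tag{2.b}$$
$$0\to Z_n\Omega^i_X\to F_*Z_{n-1}\Omega^i_X\to B_1\Omega^{i+1}_X\to0.\tag{2.c}$$

**Proposition 2.3** (cf. [KTTWYY, Theorem F]). *Let $X$ be a Fano threefold satisfying Akizuki–Nakano vanishing. If $(*_{p^e})$ holds for all $e\geq1$, then $X$ is quasi-$F$-split.*

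*Proof.* Write $\omega=\omega_X$ and let $q=p^l$ with $l\ge0$. We have $H^0(\Omega^2_X\otimes\omega^q)=0$ and $H^0(B_1\Omega^3_X\otimes\omega^q)\subset H^0(\omega^{pq+1})=0$. Hence (2.b) and (2.c) give injections
$$H^1(B_1\Omega_X^2\otimes\omega^q)\hookrightarrow H^1(Z_1\Omega_X^2\otimes\omega^q)\hookrightarrow H^1(\Omega_X^2\otimes\omega^{pq}).$$
The last group is zero by $(*_{pq})$ and Serre duality, so the first is zero too. Using this and $H^1(\Omega^1_X\otimes\omega)=0$, the same sequences give
$$H^2(B_n\Omega_X^1\otimes\omega)\hookrightarrow H^2(Z_n\Omega_X^1\otimes\omega)\hookrightarrow H^2(Z_{n-1}\Omega_X^1\otimes\omega^p)\hookrightarrow\cdots\hookrightarrow H^2(\Omega_X^1\otimes\omega^{p^n}).$$
The last group vanishes for $n\gg0$. By duality $\operatorname{Ext}^1(B_n\Omega^1_X,\mathcal O_X)=0$, so (2.a) splits. ∎

The second criterion is used only in Section 5.

**Lemma 2.4.** *Let $\Gamma$ be an elliptic curve or a nodal integral cubic, and put $M:=H^1(\Gamma,W_2\mathcal O_\Gamma)$. Then $F(M)\not\subset pM$.*

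*Proof.* If $\Gamma$ is ordinary or nodal, then $F$ is bijective on $H^1(\mathcal O_\Gamma)$, and hence on $M$. Moreover $M\neq pM$, as $M\neq0$ and $p^2M=0$. If $\Gamma$ is supersingular, then $F$ kills $H^1(\mathcal O_\Gamma)$, so $p=VF$ kills $M$. In this case $F(M)\neq0$, because the formal group of $\Gamma$ has height two. ∎

**Proposition 2.5.** *Let $S_1,S_2$ be effective divisors on a Fano threefold $X$. Assume that*

1. *$K_X+S_1+S_2\sim0$,*
2. *$H^1(\mathcal O_{S_i})=H^2(\mathcal O_{S_i})=0$ for $i=1,2$, and*
3. *the scheme $\Gamma:=S_1\cap S_2$ is an elliptic curve or a nodal integral cubic.*

*Then $X$ is quasi-$F$-split.*

*Proof.* Let $D=S_1+S_2$, with ideal $I\simeq\omega_X$. By (3), the $S_i$ have no common component. So we have exact sequences
$$0\to W_2\mathcal O_D\to W_2\mathcal O_{S_1}\oplus W_2\mathcal O_{S_2}\to W_2\mathcal O_\Gamma\to0,$$
$$0\to W_2I\to W_2\mathcal O_X\to W_2\mathcal O_D\to0.$$
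By (2) and Theorem 2.1(1), they induce isomorphisms compatible with $F$:
$$M:=H^1(W_2\mathcal O_\Gamma)\simeq H^2(W_2\mathcal O_D)\simeq H^3(W_2I).$$

Take local sections $\sigma\in W_2I$ and $w\in W_2\mathcal O_X$. Since $FV=p$, the class of $F(\sigma)w$ modulo $pW_2I$ depends only on the images of $\sigma$ in $I$ and of $w$ in $\mathcal Q_2$. Thus $F$ modulo $p$ factors as
$$W_2I\to I\to I\otimes\mathcal Q_2\to W_2I/pW_2I.$$
As $H^3(X,-)$ is right exact, the composite induces $F\colon M\to M/pM$ on $H^3$. This map is nonzero by Lemma 2.4. Hence $H^3(\omega_X)\to H^3(\omega_X\otimes\mathcal Q_2)$ is nonzero. Its dual $\operatorname{Hom}(\mathcal Q_2,\mathcal O_X)\to\operatorname{Hom}(\mathcal O_X,\mathcal O_X)=k$ is therefore surjective. ∎

### 2.4. Classification

**Theorem 2.6** (Megyesi, Tanaka, Asai–Tanaka). *Let $X$ be a Fano threefold.*

1. *If $\rho(X)=1$ and $r_X>1$, then $X$ is one of the following: $\mathbb P^3$, $Q$, a sextic $V_1\subset\mathbb P(1,1,1,2,3)$, a quartic $V_2\subset\mathbb P(1,1,1,1,2)$, a cubic $V_3\subset\mathbb P^4$, an intersection of two quadrics $V_4\subset\mathbb P^5$, or a section $V_5$ of $\operatorname{Gr}(2,5)$ by three hyperplanes.*

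2. *If $\rho(X)=r_X=1$ and $-K_X$ is not very ample, then $|-K_X|$ defines a double cover of $\mathbb P^3$ or $Q$.*

3. *If $X$ is primitive and $\rho(X)\geq2$, then $X$ is one of the following:*
   - *a toric variety;*
   - *a divisor on $\mathbb P^2\times\mathbb P^2$ of bidegree $(2,2)$, $(1,2)$ or $(1,1)$;*
   - *a split double cover of $\mathbb P^1\times\mathbb P^2$ with $L=\mathcal O(1,2)$ or $\mathcal O(1,1)$;*
   - *a split double cover of $Z=\mathrm{Fl}$, $\mathrm{Bl}_{\rm pt}\mathbb P^3$ or $(\mathbb P^1)^3$ with $L^2\simeq\omega_Z^{-1}$;*
   - *a member of $|\mathcal O_P(2)\otimes\pi^*\mathcal O(2,3)|$ on $\pi\colon P=\mathbb P(\mathcal O\oplus\mathcal O(-1,-1)^{\oplus2})\to\mathbb P^1\times\mathbb P^1$.*

4. *If $X$ is imprimitive, then there is a blowup $f\colon X\to Y$ along a smooth curve $C$ of genus $g$, where $Y$ is Fano with $\rho(Y)>1$ or $r_Y>1$, such that one of the following holds.*
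   - (a) *$g\le1$.*
   - (b) *$X$ is 2-7, 2-9, 2-12, 2-13 or 2-15. Here $Y$ is $\mathbb P^3$ or $Q$, the class $-K_X-f^*\mathcal O_Y(1)$ is nef, and $(g,\deg C)$ is $(5,8)$, $(5,7)$, $(3,6)$, $(2,6)$ or $(4,6)$, respectively.*
   - (c) *$X$ is 3-9. Here $Y=\mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(2))$, and $C$ is a quartic in a section $S\simeq\mathbb P^2$ with normal bundle $\mathcal O(2)$.*
   - (d) *$X$ is 2-4 or 3-3. Here $(Y,H)$ is $(\mathbb P^3,\mathcal O(1))$ or $(\mathbb P^1\times\mathbb P^2,\mathcal O(1,1))$, respectively, and $-K_X-f^*H$ is the pullback of $\mathcal O(1)$ by a morphism onto $\mathbb P^1$.*

   *Furthermore, $Y$ is not 2-1. If $Y=V_1$, then $X$ is 2-1, the blowup of $V_1$ along an elliptic curve of degree one.*

For (1), see [Meg] and [T1, Theorems 2.18 and 2.23]. Part (2) is [T1, Theorem 1.1], and (3) is [AT, Theorem 1.1]. Part (4) is read off from the tables in [AT, Theorem 1.2] and [T4, Section 7]. The descriptions in (b)–(d) also use [AT, Proposition 5.9] and [T4, Propositions 4.33 and 4.42].

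## 3. Imprimitive Fano threefolds

In this section, $X$ and $Y$ are Fano threefolds and $f\colon X\to Y$ is the blowup along a smooth curve $C$ of genus $g$. Let $I$ be the ideal of $C$ and $E$ the exceptional divisor. Set
$$\mathcal L:=\mathcal O_Y(-K_Y)|_C,\qquad\mathcal E:=I/I^2\otimes\mathcal L.$$
Then $E=\mathbb P(\mathcal E)$, and $-K_X=-f^*K_Y-E$ restricts to the tautological class. Hence $\mathcal E$ is ample. By adjunction, and because $\mathcal E$ has rank two,
$$\mathcal L\simeq\omega_C\otimes\det\mathcal E,\qquad N_{C/Y}\simeq\mathcal E^\vee\otimes\mathcal L\simeq\omega_C\otimes\mathcal E.\tag{3.a}$$
An ample bundle $\mathcal A$ on $C$ has no nonzero map to $\mathcal O_C$. So Serre duality gives
$$H^1(C,\omega_C\otimes\mathcal A)=0.\tag{3.b}$$
We also use the equality $Rf_*\mathcal O_X(-mE)=I^m$ for $m\geq0$, and the exact sequence
$$0\to f^*\Omega^1_Y\to\Omega^1_X\to\Omega^1_{E/C}\to0.\tag{3.c}$$

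**Proposition 3.1.** *If $Y$ has property* (L), *then so does $X$.*

*Proof.* By (3.a) and (3.b), we have $H^1(C,N_{C/Y})=0$. So for a lift $\mathcal Y$ of $Y$, the Hilbert scheme of $\mathcal Y$ is smooth over $W(k)$ at $[C]$ [Kol, I.2]. Thus $C$ extends to a closed subscheme $\mathcal C\subset\mathcal Y$ that is flat, hence smooth, over $W(k)$. The blowup of $\mathcal Y$ along $\mathcal C$ is a lift of $X$.

We have $H^j(f^*\Omega^1_Y)\simeq H^j(\Omega^1_Y)$ and $H^j(\Omega^1_{E/C})\simeq H^{j-1}(\mathcal O_C)$. Hence (3.c) gives $H^0(\Omega^1_X)=H^3(\Omega^1_X)=0$ and $h^1(\Omega^1_X)\le\rho(Y)+1=\rho(X)$. ∎

We call $f$ *admissible* if $\mathcal E^{\otimes2}\otimes\omega_C^{-1}$ is ample.

**Proposition 3.2.** *Assume that $f$ is admissible, and let $m\ge2$. If $Y$ satisfies $(*_m)$, then so does $X$.*

*Proof.* The line bundle $\Omega^1_{E/C}(-mK_X)$ has degree $m-2\geq0$ on the fibres of $E\to C$, so its $H^2$ is zero. By (3.c), it remains to prove the vanishing of
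$$H^2(X,f^*\Omega^1_Y\otimes\mathcal O_X(-mK_X))\simeq H^2(Y,I^m\otimes\Omega^1_Y(-mK_Y)).$$
As $Y$ satisfies $(*_m)$, this group is a quotient of $H^1(Y,\Omega^1_Y(-mK_Y)\otimes\mathcal O_Y/I^m)$.

Filter the last sheaf by the powers of $I$, and refine the filtration using the conormal sequence
$$0\to\mathcal E\to\Omega^1_Y|_C\otimes\mathcal L\to\omega_C\otimes\mathcal L\to0.$$
The graded pieces are
$$\omega_C\otimes S^j\mathcal E\otimes\mathcal L^{m-j}\qquad\text{and}\qquad\mathcal E\otimes S^j\mathcal E\otimes\mathcal L^{m-1-j}\qquad(0\le j\le m-1).$$
By Theorem 2.1(2), each piece has the form $\omega_C\otimes\mathcal A$ with $\mathcal A$ ample:

- For the first kind, this holds because $\mathcal E$ and $\mathcal L$ are ample.
- For the second kind with $j\le m-2$, replace one factor $\mathcal L$ by $\omega_C\otimes\det\mathcal E$.
- The remaining piece $\mathcal E\otimes S^{m-1}\mathcal E$ is a quotient of $\mathcal E^{\otimes2}\otimes\mathcal E^{\otimes(m-2)}$, so admissibility applies.

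By (3.b), all the pieces have $H^1=0$. ∎

**Lemma 3.3.** *The blowup $f$ is admissible in cases* (a), (b) *and* (c) *of Theorem 2.6(4).*

*Proof.* In case (a), $\omega_C^{-1}$ is nef. In the other two cases, it suffices to check that $\mathcal E(-1)$ is nef and that $\deg\mathcal O_C(1)>g-1$. In (b), both facts follow from the description given there. In (c), we have $\mathcal L=\mathcal O_C(5)$, and $N_{C/Y}$ is an extension of $\mathcal O_C(2)$ by $\mathcal O_C(4)$. So $\mathcal E(-1)$ is an extension of $\mathcal O_C$ by $\mathcal O_C(2)$, and $\deg\mathcal O_C(1)=4>2=g-1$. ∎

## 4. Basic Fano threefolds

### 4.1. Complete intersections in toric varieties

Let $L$ be an ample line bundle on a smooth projective toric variety $Z$. We denote by $\mathrm C(Z;L)$ the projective cone obtained by adding a vertex to the total space of $L$. It is a toric variety with class group $\operatorname{Pic}Z$, and the class $L$ is ample and Cartier on it. Its invariant prime divisors are the cones over those of $Z$, together with the zero section, which has class $L$.

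In the table below, $P$ is a projective toric variety and $X=N_1\cap\dots\cap N_c$ is a smooth complete intersection of Cartier divisors. In each row $\operatorname{Cl}(P)\simeq\mathbb Z^r$ with $r=\rho(X)$. Classes are written in the standard basis $e_1,\dots,e_r$ of nef classes, with two conventions:

- On $\mathrm{Bl}_{\rm pt}\mathbb P^3$, the class $e_1$ is the pullback of a plane and $e_1-e_2$ is the exceptional divisor.
- For 3-2, the class $e_3$ is the tautological one.

Each invariant prime divisor $D_i$ of $P$ has class $e_1,\dots,e_r$ or a class in the third column.

| $X$ | $P$ | other $D_i$ | $N_j$ | $-K_X$ |
|---|---|---|---|---|
| $Q$ | $\mathbb P^4$ | | $2$ | $3$ |
| $V_1$ | $\mathbb P(1^3,2,3)$ | $2,\ 3$ | $6$ | $2$ |
| $V_2$ | $\mathbb P(1^4,2)$ | $2$ | $4$ | $2$ |
| $V_3$ | $\mathbb P^4$ | | $3$ | $2$ |
| $V_4$ | $\mathbb P^5$ | | $2,\ 2$ | $2$ |
| 2-2 | $\mathrm C(\mathbb P^1\times\mathbb P^2;(1,2))$ | $(1,2)$ | $(2,4)$ | $(1,1)$ |
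| 2-4 | $\mathbb P^1\times\mathbb P^3$ | | $(1,3)$ | $(1,1)$ |
| 2-6 | $\mathbb P^2\times\mathbb P^2$ | | $(2,2)$ | $(1,1)$ |
| 2-6 | $\mathrm C(\mathbb P^2\times\mathbb P^2;(1,1))$ | $(1,1)$ | $(1,1),\ (2,2)$ | $(1,1)$ |
| 2-8 | $\mathrm C(\mathrm{Bl}_{\rm pt}\mathbb P^3;(1,1))$ | $(1,-1),\ (1,1)$ | $(2,2)$ | $(1,1)$ |
| 2-18 | $\mathrm C(\mathbb P^1\times\mathbb P^2;(1,1))$ | $(1,1)$ | $(2,2)$ | $(1,2)$ |
| 2-24 | $\mathbb P^2\times\mathbb P^2$ | | $(1,2)$ | $(2,1)$ |
| 2-32 | $\mathbb P^2\times\mathbb P^2$ | | $(1,1)$ | $(2,2)$ |
| 3-1 | $\mathrm C((\mathbb P^1)^3;(1,1,1))$ | $(1,1,1)$ | $(2,2,2)$ | $(1,1,1)$ |
| 3-2 | $\mathbb P_{\mathbb P^1\times\mathbb P^1}(\mathcal O(1,1)\oplus\mathcal O^{\oplus2})$ | $(-1,-1,1)$ | $(0,1,2)$ | $(1,0,1)$ |
| 3-3 | $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$ | | $(1,1,2)$ | $(1,1,1)$ |
| $\rho=r_X=1$ | $\mathbb P(1^4,3)$ | $3$ | $6$ | $1$ |
| $\rho=r_X=1$ | $\mathbb P(1^5,2)$ | $2$ | $2,\ 4$ | $1$ |

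**Definition 4.1.** A Fano threefold is *basic* if it is toric, is $V_5$, or appears in the table.

**Lemma 4.2.** *The threefolds in Theorem 2.6(1), (2), (3) and (4)(d) are basic.*

*Proof.* For (1) and (3), the table rewrites the given descriptions. For a double cover of $\mathrm{Fl}$, one extends the coefficients of $w^2+aw+b$ to $\mathbb P^2\times\mathbb P^2$.

The covers in (2) are split, because line bundles on $\mathbb P^3$ and $Q$ have no $H^1$. Adjunction gives $L=\mathcal O_{\mathbb P^3}(3)$ or $L=\mathcal O_Q(2)$. Extending the coefficients to $\mathbb P^4$ in the second case, we obtain the last two rows.

In (4)(d), put $M:=-K_Y-H$. The morphism to $\mathbb P^1$ is given by two sections of $I(M)$ that generate $\mathcal O_X(f^*M-E)$. They have no common zero outside $C$, and they span each fibre of $I/I^2\otimes\mathcal O_Y(M)$. So they generate $I(M)$, and $X$ is a divisor of class $(1,M)$ on $\mathbb P^1\times Y$. ∎

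Let $X$ be as in the table. It has the following two properties.

- (i) $X$ lies in no $D_i$. For $c=1$, compare classes. For $c=2$, note that $V_4$ spans $\mathbb P^5$, while the other two threefolds have degree two over $Q$ or $\mathrm{Fl}$.
- (ii) Each $N_j$ is nef and big, and $\kappa(N_j|_{D_i})\ge c+1$. Indeed, $N_j$ is ample except for 3-2. There $e_3^4=2$ and $e_3^3e_1=e_3^3e_2=1$, so $N_1$ is big on $P$ and on the $D_i$ of class $e_1,e_2,e_3$. The remaining $D_i$ is $(\mathbb P^1)^3$, on which $N_1$ restricts to $\mathcal O(0,1,2)$.

As $X$ is a smooth complete intersection of Cartier divisors, $P$ is smooth along $X$. The smooth locus of $P$ is the quotient of an open subset of an affine space by a free action of $\mathbb G_m^r$. So we have the Euler and conormal sequences
$$0\to\Omega^1_P|_X\to\bigoplus\nolimits_i\mathcal O_X(-D_i)\to\mathcal O_X^{\oplus r}\to0,\tag{4.a}$$
$$0\to\mathcal N^\vee\to\Omega^1_P|_X\to\Omega^1_X\to0,\qquad\mathcal N^\vee:=\bigoplus\nolimits_j\mathcal O_X(-N_j).\tag{4.b}$$
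All of this also applies to a toric Fano threefold, with $P=X$ and $c=0$.

**Proposition 4.3.** *If $X$ is toric or appears in the table, then $X$ has property* (L).

*Proof.* The variety $P$ and the line bundles $\mathcal O_P(N_j)$ lift to $W(k)$. Their sections lift as well, being linear combinations of characters. The equations of $X$ form a regular sequence, so their lifts define a flat projective $W(k)$-scheme. It is smooth, because its special fibre is $X$.

Let $N$ be any nonempty sum of the $N_j$, with repetitions allowed. We claim that
$$H^l(X,-N)=0\ \ (l\le2),\qquad H^l(X,-D_i)=H^l(X,-N-D_i)=0\ \ (l\le1).\tag{4.c}$$
The first vanishing follows from the Koszul resolution of $\mathcal O_X$, by (ii) and Theorem 2.1(3). Next, (i) shows that $G_i:=X\cap D_i$ is a complete intersection of codimension $c$ in the Cohen–Macaulay toric variety $D_i$. The same argument on $D_i$ gives $H^0(\mathcal O_{G_i})=k$ and $H^0(G_i,-N)=0$. The rest of (4.c) now follows from $H^1(\mathcal O_X)=0$ and the sequence
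$$0\to\mathcal O_X(-D_i)\to\mathcal O_X\to\mathcal O_{G_i}\to0$$
together with its twist by $-N$.

By (4.a), (4.b) and (4.c), we obtain
$$H^0(\Omega^1_X)=0,\qquad h^1(\Omega^1_X)\le r=\rho(X),\qquad H^1(\Omega^1_X\otimes\mathcal N^\vee)=0.$$
It remains to show that $H^0(\Omega^2_X)\simeq H^3(\Omega^1_X)^\vee$ is zero. The kernel of $\Omega^2_P|_X\to\Omega^2_X$ is an extension of $\Omega^1_X\otimes\mathcal N^\vee$ by $\bigwedge^2\mathcal N^\vee$, so its $H^1$ vanishes. Hence $H^0(\Omega^2_X)$ is a quotient of
$$H^0(\Omega^2_P|_X)\subset\bigoplus\nolimits_{i<i'}H^0(X,-D_i-D_{i'})=0.\qquad∎$$

**Proposition 4.4.** *Let $X$ be toric or appear in the table, and assume that $\rho(X)>1$ or $r_X>1$. Then $(*_m)$ holds for $m\ge3$. If $X$ is not $V_1$, it also holds for $m=2$.*

*Proof.* The toric case is Theorem 2.1(4). For the table, let $m$ be as in the statement. By (4.a), (4.b) and Serre duality, it suffices to prove the following for all $i$ and $j$:

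1. $H^1(X,-mK_X)=0$;
2. $H^2(X,-mK_X-D_i)=0$;
3. $H^0(X,N_j+(m+1)K_X)=0$.

Kodaira vanishing holds on $X$ by Propositions 4.3 and 2.2. This gives (1).

It also gives (2) whenever $-2K_X-D_i$ is nef. This class has nonnegative coordinates, unless $X$ is 3-2 and $D_i\sim e_2$. In that case, use
$$0\to\mathcal O_P(m,-2,m-2)\to\mathcal O_P(m,-1,m)\to\mathcal O_X(-mK_X-D_i)\to0.$$
The first two sheaves have no higher direct images on $\mathbb P^1\times\mathbb P^1$. So the first has $H^3=0$. The direct image of the second is a sum of sheaves $\mathcal O(s,t)$ with $s\geq0$, so it has $H^2=0$. Thus (2) holds.

For (3), it suffices that $-(m+1)K_X-N_j$ have positive degree on a covering family of curves. Outside the rows $V_1$, 2-2 and 3-2, the class $-3K_X-N_j$ has nonnegative coordinates, not all zero, and we take general complete intersection curves. For 2-2 and 3-2, this class has degree $2$ on the fibres of $X\to\mathbb P^2$ and $X\to\mathbb P^1\times\mathbb P^1$, respectively. For $V_1$ it is zero, which is enough when $m\ge3$. ∎

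### 4.2. The quintic del Pezzo threefold

**Proposition 4.5.** *The threefold $X=V_5$ has property* (L) *and satisfies $(*_m)$ for all $m\geq2$.*

*Proof.* We lift $X$ by lifting the three hyperplanes. A general hyperplane section $S$ of $X$ is a smooth quintic del Pezzo surface, with $\omega_S=\mathcal O_S(-1)$. Consider the sequences
$$0\to\mathcal O_S(n-1)\to\Omega^1_X(n)|_S\to\Omega^1_S(n)\to0,$$
$$0\to\Omega^1_X(n-1)\to\Omega^1_X(n)\to\Omega^1_X(n)|_S\to0.$$
By the first sequence and Theorem 2.1(4), the sheaf $\Omega^1_X(n)|_S$ has no higher cohomology for $n\geq1$. It has no sections for $n\le0$, as $S$ is rational. The second sequence and Serre vanishing then give
$$H^0(\Omega^1_X)=0,\qquad H^2(\Omega^1_X(n))=H^3(\Omega^1_X(n))=0\quad(n\ge0).$$
In particular $(*_m)$ holds, and $h^1(\Omega^1_X)=-\chi(\Omega^1_X)$. Computed on the generic fibre of the lift, this number is $h^{1,1}-h^{1,2}$. It is at most $1$ by the Lefschetz hyperplane theorem. ∎

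## 5. $V_1$ and 2-1 in characteristic two

**Proposition 5.1.** *If $p=2$, then the Fano threefolds $V_1$ and 2-1 are quasi-$F$-split.*

*Proof.* The sextic $V_1$ avoids the two singular points of $\mathbb P(1,1,1,2,3)$. So we may write its equation as
$$z^2+a_1yz+a_3z=y^3+a_2y^2+a_4y+a_6,$$
where $a_i\in k[x_0,x_1,x_2]$ is a form of degree $i$. Two distinct members $T_1,T_2$ of $|\mathcal O_{V_1}(1)|$ determine a point $t\in\mathbb P^2$. Their intersection is the Weierstrass cubic with coefficients $a_i(t)$, which is integral. We have $K_{V_1}+T_1+T_2\sim0$. Moreover $H^1(\mathcal O_{T_i})=H^2(\mathcal O_{T_i})=0$, because $\mathcal O_{V_1}(-1)$ has no cohomology by Theorem 2.1(1) and Serre duality.

*The case of $V_1$.* If $a_1=a_3=0$, then $\partial/\partial z$ defines a nonzero section of $T_{V_1}(-3)\simeq\Omega^2_{V_1}(-1)$. This contradicts Propositions 4.3 and 2.2. So we can choose $t$ with $(a_1(t),a_3(t))\ne(0,0)$.

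A Weierstrass cubic is cuspidal only if $c_4=\Delta=0$ [Sil, Proposition III.1.4 and Appendix A]. In characteristic two, we have $c_4=a_1^4$, and $\Delta=a_3^4$ if $a_1=0$. Hence $T_1\cap T_2$ is smooth or nodal, and Proposition 2.5 applies.

*The case of 2-1.* Let $f\colon X\to V_1$ be the blowup along an elliptic curve $C$ of degree one, with exceptional divisor $E$. Since $h^0(\mathcal O_{V_1}(1))=3$ and $h^0(\mathcal O_C(1))=1$, we can choose $T_1$ and $T_2$ containing $C$. Then $T_1\cap T_2=C$.

Put $S_1:=f^*T_1-E$ and $S_2:=f^*T_2$, so that $K_X+S_1+S_2\sim0$. The morphism $f$ induces isomorphisms $S_1\simeq T_1$ and $S_1\cap S_2\simeq C$. We also have $H^j(\mathcal O_{S_2})\simeq H^j(\mathcal O_{T_2})$, because $Rf_*\mathcal O_X=\mathcal O_{V_1}$. So Proposition 2.5 applies again. ∎

## 6. Proofs of the main theorems

**Theorem 6.1.** *Every Fano threefold $X$ satisfying $(\dagger)$ has property* (L).

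*Proof.* For basic $X$, use Propositions 4.3 and 4.5. Otherwise, Theorem 2.6 and Lemma 4.2 show that $X$ is the blowup along a curve of a Fano threefold satisfying $(\dagger)$. We conclude by Proposition 3.1 and induction on $\rho(X)$. ∎

*Proof of Theorems A and B.* These follow from Theorem 6.1 and Proposition 2.2. ∎

*Proof of Theorem D.* Let $X'$ be the geometric generic fibre of a lift, and write $h^{i,j}=h^j(\Omega^i)$. Both $X$ and $X'$ have $h^{0,0}=1$. The numbers $h^{0,j}$ for $j>0$, $h^{1,0}$ and $h^{1,3}$ vanish for $X$. By semicontinuity they vanish for $X'$.

Line bundles on $X$ lift, as $H^2(\mathcal O_X)=0$. Together with (L), this gives
$$\rho(X)\le\rho(X')\le h^{1,1}(X')\le h^{1,1}(X)\le\rho(X).$$
So the two values of $h^{1,1}$ agree. The two values of $h^{1,2}$ then agree, because $\chi(\Omega^1)$ is constant in the family. Serre duality accounts for the other Hodge numbers. ∎

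*Proof of Theorem C.* Let $b_n$ be the rank of $H^n_{\rm cris}(X/W(k))$, and let $t_n$ be the $k$-dimension of its submodule killed by $p$. Crystalline cohomology is the de Rham cohomology of a lift [BO]. Hence $b_n=\sum_{i+j=n}h^{i,j}(X')$, with $X'$ as above. The universal coefficient formula and Theorem D give
$$b_n+t_n+t_{n+1}=\dim H^n_{\rm dR}(X/k)\le\sum_{i+j=n}h^{i,j}(X)=b_n.$$
Thus $t_n=0$ for all $n$. The inequality is then an equality, which means that the spectral sequence degenerates at $E_1$. ∎

*Proof of Theorem E.* Let $\rho(X)>1$ or $r_X>1$. We show by induction on $\rho(X)$ that $X$ satisfies $(*_m)$ for all $m\ge3$, and also for $m=2$ unless $X$ is $V_1$ or 2-1.

For basic $X$, this follows from Propositions 4.4 and 4.5. Otherwise, by Lemma 4.2, there is a blowup $f\colon X\to Y$ as in Theorem 2.6(4)(a), (b) or (c). It is admissible by Lemma 3.3. If $X$ is not 2-1, then $Y$ is neither $V_1$ nor 2-1. So Proposition 3.2 completes the induction.

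By Theorem B and Proposition 2.3, $X$ is therefore quasi-$F$-split, except possibly when $p=2$ and $X$ is $V_1$ or 2-1. These cases are Proposition 5.1. ∎

## 7. Examples

**Example 7.1** (Wild conic bundles). A Fano threefold with a wild conic bundle structure is 2-24 or 3-10 [MS]. The first is a row of the table. The second is obtained from $Q$ by blowing up two conics, so it falls under Proposition 3.2. The conic bundle structure plays no role in either case.

**Example 7.2** (Failure of $(*_2)$). For $X=V_1$, the sequence (4.a) gives $H^2(\Omega^1_P|_X(4))=H^3(\Omega^1_P|_X(4))=0$. Then (4.b) gives
$$H^2(X,\Omega^1_X(-2K_X))\simeq H^3(X,\mathcal O_X(-2))\simeq k.$$
So Proposition 2.3 cannot replace Section 5 when $p=2$.
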